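# Largest maxisets in sup-norm for kernel estimators with data-driven bandwidths

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** In the Gaussian white noise model, we determine which functions a kernel estimator can recover in the uniform norm at the rate $(\log n/n)^{\beta/(2\beta+d)}$ when its kernel and bandwidth are selected from the data by an arbitrary rule. For scalar bandwidths and every $\beta>0$, the largest maxiset is the Besov space $\mathcal B^\beta_{\infty,\infty}$, and aggregation does not enlarge it. For bandwidth matrices, it is a nonlinear approximation class strictly larger than the union of the corresponding anisotropic Hölder spaces. We also obtain the exact maxiset of each individual kernel, including at integer $\beta$. The main tool is a two-sided bound on the realized loss that holds for all kernels and bandwidths simultaneously.

*Key Words:* aggregation, bandwidth selection, Besov spaces, kernel estimator, maxiset, uniform norm.

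## 1 Introduction

Let $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. We observe

$$dY_t=f(t)\,dt+\varepsilon\,dW_t,\qquad t\in\mathbb T^d,\qquad \varepsilon=\sigma/\sqrt n,$$

where $W$ is the Brownian sheet, $\sigma>0$ is known and $f\in\mathbb L_\infty(\mathbb T^d)$ is to be estimated in sup-norm. Following Kerkyacharian & Picard (2000), we judge a procedure by the set of functions at which it attains a given rate.

**Definition 1.** *For $1\le p<\infty$, a positive sequence $\rho=(\rho_n)_n$ and a procedure $\hat f=(\hat f_n)_n$, the maxiset is*

$$MS(\hat f,\rho,p)=\Big\{f\in\mathbb L_\infty(\mathbb T^d):\ \limsup_n\rho_n^{-p}\,\mathbb E\|\hat f_n-f\|_\infty^p<\infty\Big\}.$$

We are mainly interested in the rate $\psi_n(\beta)=(\log n/n)^{\beta/(2\beta+d)}$. Bertin & Rivoirard (2007) studied it for compactly supported kernels with enough integrable derivatives and vanishing moments, and for the bandwidth

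$$h_{n,\beta}=C(\log n/n)^{1/(2\beta+d)}.\tag{1}$$

Their Theorem 4 identifies the maxiset as $\mathcal B^\beta_{\infty,\infty}$ for non-integer $\beta$. For integer $\beta$, it places the maxiset between the Hölder space $\Sigma(\beta)$ and $\mathcal B^\beta_{\infty,\infty}$. Their Theorem 5 gives the same Besov maxiset for the procedure of Lepski (1992), run on a finite set of non-integer regularities. So their converse results cover deterministic bandwidths and one particular selection rule.

The closest later results in sup-norm are the oracle inequalities of Goldenshluger & Lepski (2009) and, for densities, of Lepski (2013). They compare a specific rule with the best *deterministic* choice of a possibly anisotropic bandwidth. They do not say whether another rule could do much better at some $f$. The difficulty is that a random bandwidth is correlated with the noise, so the bias might cancel the stochastic error. Results on the centered estimator that are uniform in the bandwidth, such as those of Einmahl & Mason (2005) and Varron & Van Keilegom (2011), do not address this cancellation. For quadratic loss, comparisons with the best realized loss are classical (Stone (1984), Kneip (1994)). For that loss, maxisets of penalized model selection and of anisotropic wavelet methods were obtained by Autin *et al* (2010) and Autin *et al* (2015).

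We prove converse results in sup-norm for all selection rules. Theorem 1 shows that, with high probability, the loss is comparable to the sum of the bias and the noise level, simultaneously for all bandwidth matrices and all kernels in a possibly infinite-dimensional family. There is no remainder term, and the constants depend on neither $f$ nor $n$. Theorem 2 deduces that, for every rate, the maxiset of the Goldenshluger–Lepski rule contains that of every other rule.

We then identify these sets. Theorem 3 gives the exact maxiset of a given kernel for every $\beta>0$, without compact support, differentiability or vanishing moments. In particular, it settles the integer case of Bertin & Rivoirard. Theorem 4 gives the largest maxiset over all kernels and selection rules, for scalar, diagonal or full bandwidth matrices. Theorem 5 shows that data-driven aggregates of isotropic kernel estimators cannot go beyond $\mathcal B^\beta_{\infty,\infty}$ either. Throughout, bandwidths are global: they may depend on the data but not on the point of estimation.

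The new ingredient is the lower bound of Proposition 1. The selection rule and the proof of its upper bound are those of Goldenshluger and Lepski. The deterministic part of Theorem 3 follows the classical theory of saturation (see Butzer & Nessel (1971) and Boman (1980)).

Section 2 states the results. Subsection 2.1 defines the estimators, Subsection 2.2 finds their largest maxiset, Subsection 2.3 describes it by functional spaces, and Subsection 2.4 treats aggregates and the Lepski procedure. All proofs are in Section 3.

## 2 Main results

### 2.1 Kernel estimators

We write $|\cdot|$ for the Euclidean norm, $\|H\|$ for the operator norm of a matrix, and $e_k(t)=e^{2\pi ik\cdot t}$. The Fourier coefficients of a periodic distribution $g$ are $c_k(g)$, and its spectrum is $\{k\in\mathbb Z^d:c_k(g)\ne0\}$. We set $\|g\|_\infty=\infty$ if $g$ is not a bounded function.

For $J\in\mathbb L_1(\mathbb R^d)$, let $\mathcal FJ(x)=\int J(u)e^{-2\pi ix\cdot u}du$. Let $J*g$ be the distribution with coefficients $\mathcal FJ(k)c_k(g)$; this is the usual convolution when $g$ is bounded. The variables $\xi_k=\int e_{-k}\,dW$ are almost surely the coefficients of a distribution $\dot W$, and we identify the observation with $Y=f+\varepsilon\dot W$.

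Let $\mathbb H$ be the set of invertible $d\times d$ matrices with $\|H\|\le1$. For $H\in\mathbb H$, put

$$v(H)=|\det H|,\qquad s(H)=\Big(\frac{\log(e/v(H))}{v(H)}\Big)^{1/2},\qquad K_H(u)=\frac{K(H^{-1}u)}{v(H)}.$$

Then $s(H)\ge1$, $\|H^{-1}\|\le1/v(H)$ and $\mathcal FK_H(k)=\mathcal FK(H^Tk)$. A scalar $h$ is identified with $hI$. For $j\geq0$, let $\mathbb H_j=\{H\in\mathbb H:2^{-j-1}<v(H)\le2^{-j}\}$.

**Definition 2.** *A function $K:\mathbb R^d\to\mathbb R$ is an admissible kernel if*

$(K_1)$ *$\int(1+|u|)^\nu K^2(u)\,du<\infty$ for some $\nu>d$;*

$(K_2)$ *$\|K(\cdot+t)-K\|_2\le C|t|^\gamma$ for some $C,\gamma>0$ and all $|t|\le1$;*

$(K_3)$ *$\int K=1$.*

These conditions are weaker than conditions $(A_1)$–$(A_4)$ of Bertin & Rivoirard. They hold for the box, Epanechnikov and Gaussian kernels. They also hold for a flat-top kernel $V$, which we fix once and for all. This is a real even Schwartz function with $\mathcal FV(x)=1$ for $|x|\le1$ and $\mathcal FV(x)=0$ for $|x|\ge2$.

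To let the data choose the kernel as well, we introduce families of kernels.

**Definition 3.** *A nonempty set $\mathcal K$ is a dictionary if there are a finite set $\mathcal G$ of admissible kernels and a constant $M$ such that every $K\in\mathcal K$ equals $G*\mu$, where $G\in\mathcal G$ and $\mu$ is a signed measure satisfying*

$$\mu(\mathbb R^d)=1,\qquad \int(1+|u|)\,d|\mu|(u)\le M.$$

Any finite set of admissible kernels is a dictionary. So is the set of all $C^{2d}$ kernels of integral one, supported in the unit ball, whose $C^{2d}$ norm is at most a given constant. To see this, write $K=G*(1-\Delta)^dK$ with $\mathcal FG(x)=(1+4\pi^2|x|^2)^{-d}$.

From now on $\mathcal K$ is a dictionary. For $\theta=(K,H)\in\mathcal K\times\mathbb H$, we set $K_\theta=K_H$, $s(\theta)=s(H)$ and

$$\hat f_\theta=K_H*Y=K_H*f+\varepsilon Z_\theta,\qquad Z_\theta=K_H*\dot W,\qquad b_f(\theta)=\|K_H*f-f\|_\infty.$$

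### 2.2 Maxisets of kernel estimators

The following theorem describes the loss of all these estimators on a single event.

**Theorem 1.** *For every $\alpha\in(0,1)$ there is a constant $C_\alpha$, depending only on $\alpha$ and $\mathcal K$, with the following property. For every $f\in\mathbb L_\infty(\mathbb T^d)$ and every $n$, on an event of probability at least $1-\alpha$,*

$$C_\alpha^{-1}\big(b_f(\theta)+\varepsilon s(\theta)\big)\le\|\hat f_\theta-f\|_\infty\le C_\alpha\big(b_f(\theta)+\varepsilon s(\theta)\big)\qquad\text{for all }\theta\in\mathcal K\times\mathbb H.$$

Two tools are used in the proof. The first is an upper bound of a familiar type.

**Lemma 1.** *Let $q\ge1$. There are a constant $\kappa=\kappa(\mathcal K,q)$ and a variable $\zeta\ge0$, depending only on $W$ and satisfying $\mathbb E\zeta^q<\infty$, such that almost surely all the $Z_\theta$ are continuous and*

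$$\|Z_\theta\|_\infty\le\kappa s(\theta)+\zeta\qquad\text{for all }\theta\in\mathcal K\times\mathbb H.$$

The second tool excludes cancellation. The Fourier transform of a kernel goes from $1$ to $0$, so it takes an intermediate value at some frequency. In a narrow band around that frequency, convolution is almost multiplication by a scalar. Whatever kernel is chosen, the bias in this band is then close to a multiple of one fixed function, and noise is far from all such multiples.

To make this precise, say that $J\in\mathbb L_1(\mathbb R^d)$ is *$(a,\eta)$-flat at* $(H,\omega)\in\mathbb H\times\mathbb Z^d$ if

$$\|J*T-\mathcal FJ(\omega)T\|_\infty\le\eta\|T\|_\infty$$

for every complex trigonometric polynomial $T$ with spectrum in $\{k:|H^T(k-\omega)|\le a\}$. Taking $T=e_k$ shows that flatness implies

$$|\mathcal FJ(k)-\mathcal FJ(\omega)|\le\eta\qquad\text{whenever }k\in\mathbb Z^d,\ |H^T(k-\omega)|\le a.\tag{2}$$

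**Proposition 1.** *There is $\eta_0\in(0,1/6]$, depending only on $d$, such that for every $a\in(0,1]$ there are $c>0$ and $j_0\geq1$ with the following property. For every $f\in\mathbb L_\infty(\mathbb T^d)$, every $n$ and every $j\ge j_0$, on an event of probability at least $1-2^{-j}$, the inequality*

$$\|J*Y-f\|_\infty\ge c\,\varepsilon s(H)$$

*holds for all $J\in\mathbb L_1(\mathbb R^d)$, $H\in\mathbb H_j$ and $\omega\in\mathbb Z^d$ such that*

$$|\omega|\le4^j,\qquad \tfrac12\le|\mathcal FJ(\omega)|\le\tfrac23,\qquad J\text{ is }(a,\eta_0)\text{-flat at }(H,\omega).$$

Now let $\Theta$ be any nonempty subset of $\mathcal K\times\mathbb H$. A *$\Theta$-procedure* is a sequence of estimators $\tilde f_n=\hat f_{\tilde\theta_n}$, where $\tilde\theta_n\in\Theta$ depends on the data in any way for which the losses are measurable. Put

$$r_n(f)=\inf_{\theta\in\Theta}\{b_f(\theta)+\varepsilon s(\theta)\}.$$

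We recall the Goldenshluger–Lepski rule, in the form used by Goldenshluger & Lepski (2011) and Lepski (2013). Let $M_1=\sup_{K\in\mathcal K}\|K\|_1$ and fix $\lambda\ge(1+M_1)\kappa(\mathcal K,p)$. Enumerate a countable subset $\Theta_0$ that is dense in $\Theta$ for the distance $\|K-K'\|_1+\|H-H'\|$. Set

$$A(\theta)=\sup_{\theta'\in\Theta_0}\Big(\|K_\theta*\hat f_{\theta'}-\hat f_{\theta'}\|_\infty-\lambda\varepsilon s(\theta')\Big)_+.$$

Let $\hat\theta$ be the first element of $\Theta_0$ at which $A(\theta)+\lambda\varepsilon s(\theta)$ is within $\varepsilon$ of its infimum over $\Theta_0$. We write $\hat f^\Theta_n=\hat f_{\hat\theta}$.

**Theorem 2.** *There are constants $C,C'$, depending only on $\mathcal K$, $p$ and $\lambda$, such that for every $\Theta$-procedure $\tilde f$, every $f\in\mathbb L_\infty(\mathbb T^d)$ and every $n$,*

$$\mathbb E\|\hat f^\Theta_n-f\|_\infty^p\le C\,r_n(f)^p\le C'\,\mathbb E\|\tilde f_n-f\|_\infty^p.\tag{3}$$

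*Consequently, for every rate $\rho$,*

$$MS(\tilde f,\rho,p)\subset MS(\hat f^\Theta,\rho,p)=\{f\in\mathbb L_\infty(\mathbb T^d):r_n(f)=O(\rho_n)\}.$$

The new assertion is the second inequality in (3). It applies even to a rule that knows $f$ and minimizes the realized loss.

### 2.3 Characterization of the maxisets in terms of functional spaces

#### 2.3.1 Functional classes

Let $E_H(f)$ be the distance in sup-norm from $f$ to the trigonometric polynomials with spectrum in the ellipsoid $\{k:|H^Tk|\le1\}$. By the theorems of Jackson, Bernstein and Zygmund (see Nikol'skii (1975), Chapter 5), the periodic Besov space is given, for every $\beta>0$, by

$$\mathcal B^\beta_{\infty,\infty}=\{f\in\mathbb L_\infty(\mathbb T^d):E_h(f)=O(h^\beta)\text{ as }h\to0\}.$$

In the next class, the shape of the ellipsoid may change with the accuracy.

**Definition 4.** *Let $\mathcal H\subset\mathbb H$ be nonempty and stable under $H\mapsto tH$ for $0<t\le1$. The class $\mathcal A^\beta(\mathcal H)$ consists of the $f\in\mathbb L_\infty(\mathbb T^d)$ such that*

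$$\inf\{E_H(f):H\in\mathcal H,\ v(H)\ge\delta^d\}=O(\delta^\beta)\qquad\text{as }\delta\to0.$$

The main examples are $\mathbb H$ itself and the sets $\mathcal H_{\rm scal}$ and $\mathcal H_{\rm diag}$ of scalar and diagonal matrices with diagonal entries in $(0,1]$. Since $E_h(f)$ is nondecreasing in $h$, we have $\mathcal A^\beta(\mathcal H_{\rm scal})=\mathcal B^\beta_{\infty,\infty}$.

The last class depends on the moments of a kernel.

**Definition 5.** *Let $\beta>0$, let $m$ be the smallest integer strictly larger than $\beta$, and suppose that $\int|u|^m|K(u)|\,du<\infty$. For $1\le l<m$, define the constant-coefficient differential operator*

$$D_l=\frac{(-1)^l}{l!}\int K(u)(u\cdot\nabla)^l\,du.$$

*The space $\mathcal S^\beta_K$ consists of the $f\in\mathcal B^\beta_{\infty,\infty}$ such that, in the sense of distributions, $D_lf=0$ for $1\le l<\beta$ and, if $\beta$ is an integer, $D_\beta f\in\mathbb L_\infty(\mathbb T^d)$.*

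#### 2.3.2 Maxisets for a given kernel

**Theorem 3.** *Let $\beta>0$ and let $K$ be an admissible kernel satisfying the integrability condition of Definition 5.*

1. *The procedure $(\hat f_{K,h_{n,\beta}})_n$ has maxiset $\mathcal S^\beta_K$ for the rate $\psi(\beta)$ and every $p$.*

2. *We have $\mathcal S^\beta_K=\mathcal B^\beta_{\infty,\infty}$ if and only if all moments of $K$ of orders $1\le l\le\beta$ vanish.*

3. *For $\Theta=\{K\}\times\mathcal H_{\rm scal}$, the largest maxiset of a $\Theta$-procedure is*
$$MS(\hat f^\Theta,\psi(\beta),p)=\mathcal S^\beta_K\cup\{f:K_h*f=f\text{ for some }h\in(0,1]\}.$$

The kernels in Theorem 4 of Bertin & Rivoirard satisfy the condition in part 2. Their maxiset is therefore $\mathcal B^\beta_{\infty,\infty}$ at integer $\beta$ too.

The second set in part 3 consists of trigonometric polynomials. It reduces to the constants if $\mathcal FK\ne1$ away from the origin, for instance if $K\ge0$. For the Gaussian kernel, the largest maxiset is thus $\mathcal B^\beta_{\infty,\infty}$ for $\beta<2$, the space $\{f\in\mathcal B^2_{\infty,\infty}:\Delta f\in\mathbb L_\infty\}$ for $\beta=2$, and the constants for $\beta>2$.

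#### 2.3.3 The largest maxiset of kernel estimators

We can now state the main result.

**Theorem 4.** *Let $\mathcal K$ be any dictionary, let $\mathcal H$ be as in Definition 4, and let $\Theta=\mathcal K\times\mathcal H$.*

1. *Every $\Theta$-procedure $\tilde f$ satisfies*
$$MS(\tilde f,\psi(\beta),p)\subset\mathcal A^\beta(\mathcal H)\qquad\text{for all }\beta>0.$$

2. *If $V\in\mathcal K$, the single procedure $\hat f^\Theta$ satisfies*
$$MS(\hat f^\Theta,\psi(\beta),p)=\mathcal A^\beta(\mathcal H)\qquad\text{for all }\beta>0.$$

*In particular, the largest maxiset for scalar bandwidths is $\mathcal B^\beta_{\infty,\infty}$ for every $\beta>0$.*

The next proposition measures the gain from using matrices. Say that $f$ has regularity $r$ in the direction $u\ne0$ if a finite difference of $f$ of some fixed order, with step $tu$, has sup-norm $O(t^r)$ as $t\downarrow0$.

**Proposition 2.** *For $d\ge2$ and $\beta>0$,*

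$$\mathcal B^\beta_{\infty,\infty}\subsetneq\mathcal A^\beta(\mathcal H_{\rm diag})\subsetneq\mathcal A^\beta(\mathbb H)\subsetneq\mathcal B^{\beta/d}_{\infty,\infty}.$$

*The class $\mathcal A^\beta(\mathcal H_{\rm diag})$ contains every anisotropic Hölder–Nikol'skii space with exponents satisfying $\sum_i1/\beta_i=d/\beta$. It also contains a function whose regularity exceeds $\beta/d$ in no direction.*

For this last function, anisotropic Hölder smoothness in any fixed system of coordinates yields at best the rate $\psi(\beta/d)$. Bandwidth selection nevertheless attains $\psi(\beta)$.

### 2.4 Maxisets for aggregates and for the Lepski procedure

One may combine estimators instead of selecting one. An *aggregate* is a procedure of the form

$$\tilde f_n=\sum_iw_i\hat f_{K_i,h_i},\qquad K_i\in\mathcal K,\quad h_i\in(0,1],\quad\sum_i|w_i|\le M_2,$$

where $M_2\geq1$ is a constant. The finite number of terms, the kernels, the bandwidths and the real weights may all depend on $n$ and on the data. Convex aggregation is a special case.

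**Theorem 5.** *Every aggregate $\tilde f$ satisfies $MS(\tilde f,\psi(\beta),p)\subset\mathcal B^\beta_{\infty,\infty}$ for all $\beta>0$.*

We finally return to the Lepski procedure. Let $\mathcal R\subset(0,\infty)$ be finite, with integers allowed. For each $\beta\in\mathcal R$, let $\hat f_{n,\beta}$ use the bandwidth (1) and a compactly supported admissible kernel whose moments of orders $1\le l\le\beta$ vanish. Set

$$\hat\beta=\max\big\{\beta\in\mathcal R:\|\hat f_{n,\beta}-\hat f_{n,\beta'}\|_\infty\le C_L\psi_n(\beta')\text{ for all }\beta'\in\mathcal R,\ \beta'\le\beta\big\}.$$

**Corollary 1.** *If $C_L$ is large enough, then $MS((\hat f_{n,\hat\beta})_n,\psi(\beta),p)=\mathcal B^\beta_{\infty,\infty}$ for every $\beta\in\mathcal R$.*

## 3 Proofs

The positive constants $c$ and $C$ may change from line to line. We often use Bernstein's inequality: a finite sum $\phi(\tau)=\sum_xa_xe^{2\pi ix\tau}$ with real frequencies $|x|\le r$ satisfies $\sup_{\mathbb R}|\phi'|\le2\pi r\sup_{\mathbb R}|\phi|$.

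### 3.1 Proof of Lemma 1

If $K=G*\mu$, then $Z_{K,H}$ is the convolution of $Z_{G,H}$ with the image of $\mu$ under $H$. Hence $\|Z_{K,H}\|_\infty\le M\|Z_{G,H}\|_\infty$, and it suffices to treat one admissible kernel $G$.

Write $\|g\|_{(\nu)}^2=\int(1+|u|)^\nu g^2$ and fix $\nu'\in(d,\nu)$. Let $g_H^\circ(x)=\sum_{k\in\mathbb Z^d}g_H(x+k)$. Apply the Cauchy–Schwarz inequality with the weights $(1+|H^{-1}(x+k)|)^{\nu'}$. Their inverses have a bounded sum because $|H^{-1}y|\ge|y|$. Integrating in $x$, we get

$$\int_{\mathbb T^d}|g_H^\circ|^2\le Cv(H)^{-1}\|g\|_{(\nu')}^2.\tag{4}$$

Next, for a matrix $P$ and a vector $y$, put $g^{P,y}(u)=|\det P|\,g(Pu+y)$. We claim that for some $\gamma'>0$,

$$\|G^{P,y}-G\|_{(\nu')}\le C\tau^{\gamma'}\qquad\text{when }\tau=\|P-I\|+|y|\le\tfrac12.\tag{5}$$

Let $\phi$ be a smooth probability density supported in the unit ball, and let $g=\phi_r*(G\mathbf 1_{|u|\le1/r})$ for $0<r\le1$. By $(K_1)$ and $(K_2)$, $\|G-g\|_2\le C(r^\gamma+r^{\nu/2})$. The function $g$ is supported in $|u|\le2/r$ and satisfies $|g|+|\nabla g|\le Cr^{-d-1}$. Hence $\|g^{P,y}-g\|_2\le C\tau r^{-2d-2}$.

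The maps $g\mapsto g^{P,y}$ are uniformly bounded for both $\|\cdot\|_2$ and $\|\cdot\|_{(\nu)}$. Taking $r=\tau^{1/(4d+4)}$ therefore bounds $\|G^{P,y}-G\|_2$ by a constant times a positive power of $\tau$. Hölder's inequality $\|\cdot\|_{(\nu')}\le\|\cdot\|_2^{1-\nu'/\nu}\|\cdot\|_{(\nu)}^{\nu'/\nu}$ then gives (5).

On $\mathbb H_j\times\mathbb T^d$, consider the Gaussian process

$$X(H,t)=2^{-j/2}\int G_H^\circ(t-u)\,dW_u.$$

By (4), its variance is at most a constant $\sigma_0^2$. We have $G_{H'}(t'-u)=(G^{P,y})_H(t-u)$ for $P=H'^{-1}H$ and $y=H'^{-1}(t'-t)$. So (4) and (5) give

$$\big(\mathbb E|X(H,t)-X(H',t')|^2\big)^{1/2}\le C\big(2^j(\|H-H'\|+|t-t'|)\big)^{\gamma'}.$$

The covering numbers for the distance on the left thus satisfy $\mathsf N(\delta)\le(C2^j\delta^{-1/\gamma'})^{d^2+d}$ for $\delta\le\sigma_0$. By Dudley's theorem and Gaussian concentration (Giné & Nickl (2016), Chapter 2), $X$ has a continuous version, and $X_j^*=\sup|X|$ satisfies

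$$\mathbb EX_j^*\le C\int_0^{\sigma_0}\sqrt{\log(2\mathsf N(\delta))}\,d\delta\le C_0\sqrt{j+1},\qquad\mathbb P(X_j^*>\mathbb EX_j^*+x)\le e^{-x^2/(2\sigma_0^2)}.$$

For fixed $H$, the coefficients of $2^{j/2}X(H,\cdot)$ are almost surely $\mathcal FG(H^Tk)\xi_k$. Both are continuous in $H$, so almost surely $Z_{G,H}=2^{j/2}X(H,\cdot)$ for all $H\in\mathbb H_j$.

Let $\zeta_j=2^{j/2}\big(X_j^*-(C_0+x_0)\sqrt{j+1}\big)_+$. Then

$$\mathbb E\zeta_j^q\le C2^{jq/2}e^{-x_0^2(j+1)/(2\sigma_0^2)},$$

which is summable in $j$ for $x_0$ large. Since $s(H)\ge2^{j/2}\sqrt{(j+1)/2}$ on $\mathbb H_j$, we can take $\zeta=\sup_j\zeta_j$ and $\kappa=\sqrt2(C_0+x_0)$. $\square$

### 3.2 Proof of Proposition 1

We first record a lattice count. For $H\in\mathbb H$ and $r>0$,

$$\#\{k\in\mathbb Z^d:|H^Tk|\le r\}\ge c_d\,r^d/v(H).\tag{6}$$

Indeed, the translates of a ball of radius $r/2$ contain on average $c_dr^d/v(H)$ points of the lattice $H^T\mathbb Z^d$. Take a translate containing at least that many, and subtract one of its lattice points from all of them.

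*Step 1: finitely many frequency bands.* Choose a $2^{-j-1}$-net $\mathcal N_j\subset\mathbb H_j$ for the operator norm, with at most $C2^{jd^2}$ elements. For $B\in\mathcal N_j$, put

$$\Lambda=\{k\in\mathbb Z^d:|B^Tk|\le a/4\},\qquad N=\#\Lambda,\qquad F=\frac1N\Big|\sum_{k\in\Lambda}e_k\Big|^2,\qquad S^2=\int_{\mathbb T^d}F^2.$$

The function $F$ is an even probability density on $\mathbb T^d$, with spectrum $\Lambda-\Lambda$ and maximum $F(0)=N$. By (6), $N\ge ca^d2^j$.

A ball of radius $a/2$ is covered by $9^d$ balls of radius $a/8$, and each of these contains at most $N$ points of $B^T\mathbb Z^d$. So $\#(\Lambda-\Lambda)\le9^dN$. The Cauchy–Schwarz inequality gives $F(0)^2\le\#(\Lambda-\Lambda)S^2$, and therefore

$$9^{-d}N\le S^2\le N.\tag{7}$$

We have $|k|\le2^{j+1}|B^Tk|$ for all $k$. Hence, if $\|H-B\|\le2^{-j-1}$,

$$|k|\le2^j\quad\text{and}\quad|H^Tk|\le2|B^Tk|\le a\qquad\text{for }k\in\Lambda-\Lambda.\tag{8}$$

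For $\omega\in\mathbb Z^d$ with $|\omega|\le4^j$, let $\Pi$ be convolution on $\mathbb T^d$ with $e_\omega F$, and let $U=\Pi\dot W$. The operator $\Pi$ is a contraction for the sup-norm. There are at most $C2^{j(d^2+2d)}$ pairs $(B,\omega)$.

We will find constants $C_1,c_1>0$, *depending only on $d$*, such that for $j\ge j_0(a)$, with probability at least $1-2^{-j}$, all these pairs satisfy

$$\|U\|_\infty\le C_1\sqrt{Nj},\qquad\inf_{w\in\mathbb C}\|U-w\Pi f\|_\infty\ge c_1\sqrt{Nj}.\tag{9}$$

*Step 2: the upper bound in (9).* We use the Salem–Zygmund argument. The real and imaginary parts of $U(t)$ are centered Gaussian variables whose variances add up to $S^2\le N$. Thus $\mathbb P(|U(t)|>x)\le4e^{-x^2/(4N)}$.

By (8) and Bernstein's inequality applied to $e_{-\omega}U$, the norm $\|U\|_\infty$ is at most twice the maximum of $|U|$ on a grid of $C2^{jd}$ points. The probability that the upper bound fails for some pair is therefore at most $C2^{j(d^2+3d)}e^{-C_1^2j/16}$. This is at most $2^{-j-1}$ for a suitable $C_1=C_1(d)$.

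*Step 3: the lower bound in (9).* Fix $(B,\omega)$ and let $m=\lfloor S/2\rfloor$, so that $m\ge c(a)2^{j/2}$ for $j$ large. The function $\Gamma(t)=\int_{\mathbb T^d}F(t-u)F(u)\,du$ is nonnegative and has integral one. Averaging over independent uniform points, we find deterministic $t_1,\dots,t_m$ with

$$\sum_{i\ne l}\Gamma(t_i-t_l)\le m^2\le S^2/4.$$

Let $X_i$ be the real or the imaginary part of $U(t_i)$, chosen to have variance at least $S^2/2$. It is the integral against $dW_u$ of a function bounded in modulus by $F(t_i-u)$. Hence $|\operatorname{Cov}(X_i,X_l)|\le\Gamma(t_i-t_l)$.

By diagonal dominance, the covariance matrix of $X=(X_i)_{i\le m}$ is at least $(S^2/4)I$. So $X$ has the law of $(S/2)\chi+X'$, where $\chi$ is a standard Gaussian vector independent of $X'$. Condition on $X'$, and recall that among intervals of a given length the centered one has the largest Gaussian measure. For every $y\in\mathbb R^m$ and $j$ large, we obtain

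$$\mathbb P\big(|X-y|_\infty\le S\sqrt j/4\big)\le\mathbb P\big(|\chi_1|\le\sqrt j/2\big)^m\le(1-2^{-j/4})^m\le e^{-c(a)2^{j/4}}.\tag{10}$$

For $w\in\mathbb C$, let $y(w)$ be the vector of the corresponding real or imaginary parts of $w\Pi f(t_i)$. These vectors form a deterministic real subspace of dimension at most two. Suppose that $\|U\|_\infty\le C_1\sqrt{Nj}$ and that $\|U-w\Pi f\|_\infty\le S\sqrt j/8$ for some $w$. By (7),

$$|y(w)|_\infty\le(3^dC_1+1)S\sqrt j.$$

The ball of this radius in the subspace has an $(S\sqrt j/8)$-net for $|\cdot|_\infty$ whose size is bounded in terms of $d$ alone. The event in (10) occurs for one of the points of this net. Summing over the net and over all pairs $(B,\omega)$ gives a probability at most $2^{-j-1}$ for $j\ge j_0(a)$. This proves (9) with $c_1=3^{-d}/8$.

*Step 4: conclusion.* Set $\eta_0=\min\{1/6,\ c_1/(24C_1)\}$ and work on the event (9). Let $J,H,\omega$ be as in the statement, and choose $B\in\mathcal N_j$ within $2^{-j-1}$ of $H$. Put

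$$\ell=\|J*Y-f\|_\infty,\qquad z=\mathcal FJ(\omega),\qquad T=\Pi Y=\Pi f+\varepsilon U.$$

Since $\Pi$ is a contraction that commutes with convolutions, $\|J*T-\Pi f\|_\infty\le\ell$. By (8), flatness applies to $T$, so

$$\|zT-\Pi f\|_\infty\le\ell+\eta_0\|T\|_\infty.\tag{11}$$

We now use the two identities

$$zT-\Pi f=(z-1)T+\varepsilon U=z\varepsilon\Big(U-\frac{1-z}{z\varepsilon}\,\Pi f\Big).$$

Since $|z-1|\ge1/3$ and $\eta_0\le1/6$, the first identity and (11) give $\|T\|_\infty\le6(\ell+\varepsilon\|U\|_\infty)$. The second identity, together with (9) and (11), then gives

$$\tfrac12c_1\varepsilon\sqrt{Nj}\le2\ell+6\eta_0C_1\varepsilon\sqrt{Nj}\le2\ell+\tfrac14c_1\varepsilon\sqrt{Nj}.$$

Hence $\ell\ge c_1\varepsilon\sqrt{Nj}/8$. Finally, $Nj\ge ca^d2^jj\ge c(a)s(H)^2$. $\square$

### 3.3 Proof of Theorem 1

We need two properties of dictionaries. The first is a version of the localization step in Wiener's lemma.

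**Lemma 2.** *(i) For every $\eta>0$ there is $a\in(0,1]$ such that $K_H$ is $(a,\eta)$-flat at $(H,\omega)$ for all $K\in\mathcal K$, $H\in\mathbb H$ and $\omega\in\mathbb Z^d$.*

*(ii) $\sup_{K\in\mathcal K}\|K-K*V_t\|_1\to0$ as $t\to0$.*

*Proof.* Write $T=e_\omega T_0$, where $T_0$ has spectrum in $\{k:|H^Tk|\le a\}$. Then

$$K_H*T(t)-\mathcal FK_H(\omega)T(t)=e_\omega(t)\int K(u)e^{-2\pi i\omega\cdot Hu}\big(T_0(t-Hu)-T_0(t)\big)\,du.$$

Bernstein's inequality for $\tau\mapsto T_0(t-\tau Hu)$ bounds the last difference by $\min(2,2\pi a|u|)\|T\|_\infty$. For $K=G*\mu$,

$$\int|K(u)|\min(2,2\pi a|u|)\,du\le M\int|G(u)|\min(2,2\pi a|u|)\,du+2\pi aM\|G\|_1.$$

The right side tends to zero with $a$, which proves (i).

For (ii), we have $\|K-K*V_t\|_1\le M\|G-G*V_t\|_1$, and $(V_t)_t$ is an approximate identity. $\square$

Take $a$ from Lemma 2(i) with $\eta=\eta_0$. By Lemma 2(ii), there is $R$ such that $|\mathcal FK(x)|\le1/2$ for all $|x|\ge R$ and $K\in\mathcal K$. Choose $j_1\ge j_0$ with $2^{1-j_1}\le\alpha/3$ and $2(R+1)\le2^{j_1}$. By (6), we may also require that whenever $v(H)\le2^{-j_1}$, there is $k_0\in\mathbb Z^d\setminus\{0\}$ with $|H^Tk_0|\le a$.

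Let $K\in\mathcal K$ and $H\in\mathbb H_j$ with $j\ge j_1$. The sequence $|\mathcal FK_H(lk_0)|$, $l=0,1,\dots$, starts at $1$ and tends to $0$. By (2), its steps are at most $1/6$. Let $\omega=lk_0$ correspond to the first term that is at most $2/3$. Then $|\mathcal FK_H(\omega)|\ge1/2$. Moreover $|H^T\omega|\le R+1$, so $|\omega|\le2^{j+1}(R+1)\le4^j$. Proposition 1 therefore shows that, outside an event of probability at most $\alpha/3$,

$$\|\hat f_\theta-f\|_\infty\ge c\,\varepsilon s(\theta)\tag{12}$$

for all $\theta=(K,H)$ with $v(H)\le2^{-j_1}$.

For the remaining $\theta$, the quantity $s(\theta)$ is bounded in terms of $j_1$. Since $\int K=1$,

$$\|\hat f_\theta-f\|_\infty\ge|c_0(\hat f_\theta-f)|=\varepsilon|\xi_0|,$$

and $\mathbb P(|\xi_0|<\alpha/3)\le\alpha/3$. After decreasing $c$, inequality (12) thus holds for all $\theta$ with probability at least $1-2\alpha/3$.

By Lemma 1 and Markov's inequality, with probability at least $1-\alpha/3$ we have $\|Z_\theta\|_\infty\le Cs(\theta)$ for all $\theta$. This gives the upper bound of the theorem. Combined with (12), it also gives

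$$b_f(\theta)+\varepsilon s(\theta)\le\|\hat f_\theta-f\|_\infty+(C+1)\varepsilon s(\theta)\le\Big(1+\frac{C+1}c\Big)\|\hat f_\theta-f\|_\infty.\qquad\square$$

### 3.4 Proof of Theorem 2

By Theorem 1 with $\alpha=1/2$, we have $\|\tilde f_n-f\|_\infty\ge r_n(f)/C_{1/2}$ with probability at least $1/2$. This proves the second inequality in (3).

For the first, we reproduce the argument of Goldenshluger and Lepski. Since

$$K_\theta*\hat f_{\theta'}-\hat f_{\theta'}=K_{\theta'}*(K_\theta*f-f)+\varepsilon(K_\theta*Z_{\theta'}-Z_{\theta'}),$$

Lemma 1 and the choice of $\lambda$ give $A(\theta)\le M_1b_f(\theta)+(1+M_1)\varepsilon\zeta$. For $\theta\in\Theta_0$, the identity $K_\theta*\hat f_{\hat\theta}=K_{\hat\theta}*\hat f_\theta$ yields

$$\|\hat f_{\hat\theta}-\hat f_\theta\|_\infty\le A(\theta)+\lambda\varepsilon s(\hat\theta)+A(\hat\theta)+\lambda\varepsilon s(\theta)\le2\big(A(\theta)+\lambda\varepsilon s(\theta)\big)+\varepsilon.$$

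Hence $\|\hat f_{\hat\theta}-f\|_\infty\le C(b_f(\theta)+\varepsilon s(\theta)+\varepsilon\zeta)$.

The map $\theta\mapsto K_\theta$ is continuous into $\mathbb L_1(\mathbb R^d)$, so the infimum of $b_f+\varepsilon s$ over $\Theta_0$ is $r_n(f)$. Since $r_n(f)\ge\varepsilon$ and $\mathbb E\zeta^p<\infty$, the first inequality follows. The statement on maxisets follows from (3), because $\hat f^\Theta$ is itself a $\Theta$-procedure. $\square$

### 3.5 Proof of Theorem 3

From now on we write $h_n=h_{n,\beta}$. Note that $\varepsilon s(h_n)\asymp h_n^\beta\asymp\psi_n(\beta)$ and $h_{n+1}/h_n\to1$. Also, $s(H)$ is a decreasing function of $v(H)$, and

$$s(H)\ge\big(h^d/v(H)\big)^{1/2}s(h)\qquad\text{when }v(H)\le h^d.\tag{13}$$

**Lemma 3.** *(i) Let $b_f^*(\delta)=\inf\{b_f(K,H):(K,H)\in\Theta,\ v(H)\ge\delta^d\}$. Then $r_n(f)=O(\psi_n(\beta))$ if and only if $b_f^*(\delta)=O(\delta^\beta)$ as $\delta\to0$.*

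*(ii) There is $t_0\in(0,1]$ such that, for all bounded $f$, all $K\in\mathcal K$ and all $H\in\mathbb H$,*

$$E_{t_0H}(f)\le2b_f(K,H),\qquad\|V_H*f-f\|_\infty\le(1+\|V\|_1)E_H(f).$$

*Proof.* One implication in (i) follows from $r_n(f)\le b_f^*(h_n)+\varepsilon s(h_n)$. Conversely, suppose that $b_f(\theta_n)+\varepsilon s(\theta_n)\le C\psi_n(\beta)$ with $\theta_n=(K_n,H_n)\in\Theta$. Then (13) forces $v(H_n)\ge(ch_n)^d$, so $b_f^*(ch_n)\le Ch_n^\beta$. We conclude because $b_f^*$ is nondecreasing and $h_{n+1}/h_n\to1$.

For (ii), use Lemma 2 to choose $t\le1$ such that $Q=K-K*V_t$ satisfies $\|Q\|_1\le1/2$ for all $K\in\mathcal K$. Put $t_0=t/2$. The function $K_H*f-Q_H*f$ has spectrum in $\{k:|t_0H^Tk|\le1\}$, and convolution with $Q_H$ does not enlarge spectra. Thus

$$E_{t_0H}(f)\le b_f(K,H)+E_{t_0H}(Q_H*f)\le b_f(K,H)+\tfrac12E_{t_0H}(f).$$

The second inequality holds because convolution with $V_H$ fixes the polynomials that define $E_H$. $\square$

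We next establish two facts about a kernel $K$ as in Theorem 3.

**(a)** *If $f\in\mathcal S^\beta_K$, then $b_f(K,h)=O(h^\beta)$.*

Let $g_h=V_h*f$. By Lemma 3(ii), $\|f-g_h\|_\infty\le Ch^\beta$ for small $h$, and hence for all $h>0$. The polynomial $g_h-g_{2h}$ has spectrum in $|k|\le2/h$. By Bernstein's inequality, its derivatives of order $m$ are bounded by $Ch^{\beta-m}$. Now sum over $h,2h,4h,\dots$, using that $m>\beta$ and that $g_h$ is constant for $h\ge2$. This shows that the derivatives of order $m$ of $g_h$ are $O(h^{\beta-m})$. Taylor's formula gives, in sup-norm,

$$K_h*g_h-g_h=\sum_{l=1}^{m-1}h^l\,V_h*D_lf+O(h^\beta).$$

The terms with $l<\beta$ vanish, and a term with $l=\beta$ is $O(h^\beta)$. Since $\|f-g_h\|_\infty=O(h^\beta)$, this proves (a).

**(b)** *If $f\in\mathcal B^\beta_{\infty,\infty}$ and $b_f(K,h)=O(h^\beta)$ along some sequence $h\to0$, then $f\in\mathcal S^\beta_K$.*

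Write $D_le_k=P_l(k)e_k$, where $P_l$ is a homogeneous polynomial of degree $l$. For fixed $k$,

$$c_k(K_h*f-f)=\Big(\sum_{l=1}^{m-1}h^lP_l(k)+O(h^m)\Big)c_k(f).$$

This is $O(h^\beta)$ along the sequence. By induction on $l$, we get $P_l(k)c_k(f)=0$ for all $l<\beta$.

If $\beta$ is an integer, the functions $h^{-\beta}(K_h*f-f)$ are bounded in $\mathbb L_\infty$ along the sequence, and their Fourier coefficients converge to those of $D_\beta f$. By weak-$*$ compactness, $D_\beta f\in\mathbb L_\infty$. This proves (b).

*Part 1.* By Theorem 1 and Lemma 1, $f$ belongs to the maxiset if and only if $b_f(K,h_n)=O(h_n^\beta)$. By (a), this holds on $\mathcal S^\beta_K$. Conversely, it implies $E_{t_0h_n}(f)=O(h_n^\beta)$ by Lemma 3(ii). So $f\in\mathcal B^\beta_{\infty,\infty}$, and (b) applies.

*Part 2.* If the moments vanish, then $D_l=0$ for $l\le\beta$ and the two spaces coincide. Otherwise $P_l(k)\ne0$ for some $l\le\beta$ and some $k\in\mathbb Z^d$.

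If $l<\beta$, the function $\cos(2\pi k\cdot t)$ is not in $\mathcal S^\beta_K$. If $l=\beta$, take

$$f(t)=\sum_{i\ge1}2^{-i\beta}\cos(2\pi2^ik\cdot t)\in\mathcal B^\beta_{\infty,\infty}.$$

The Fourier coefficients of $D_\beta f$ do not tend to zero, so $f\notin\mathcal S^\beta_K$.

*Part 3.* By Theorem 2 and Lemma 3(i), the maxiset is $\{f:b_f^*(\delta)=O(\delta^\beta)\}$. It contains $\mathcal S^\beta_K$ by (a). It also contains every $f$ with $K_h*f=f$ for some $h$, since then $b_f^*(\delta)=0$ for $\delta\le h$.

Conversely, let $f$ belong to the maxiset. For small $\delta$, choose $h(\delta)\in[\delta,1]$ with $b_f(K,h(\delta))\le C\delta^\beta$. Lemma 3(ii) gives $E_{t_0\delta}(f)\le C\delta^\beta$, so $f\in\mathcal B^\beta_{\infty,\infty}$. Let $h_*$ be a limit point of $h(\delta)$ as $\delta\to0$. If $h_*=0$, then (b) applies because $\delta\le h(\delta)$. If $h_*>0$, then $b_f(K,h_*)=0$ by continuity. $\square$

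### 3.6 Proof of Theorem 4

Let $f\in MS(\tilde f,\psi(\beta),p)$. By Theorem 2 and Lemma 3(i), for every small $\delta$ there is $(K,H)\in\Theta$ with $v(H)\ge\delta^d$ and $b_f(K,H)\le C\delta^\beta$. Then $t_0H\in\mathcal H$ and $v(t_0H)\ge(t_0\delta)^d$. By Lemma 3(ii), $E_{t_0H}(f)\le2C\delta^\beta$. Hence $f\in\mathcal A^\beta(\mathcal H)$.

If $V\in\mathcal K$ and $f\in\mathcal A^\beta(\mathcal H)$, the second inequality of Lemma 3(ii) gives $b_f^*(\delta)=O(\delta^\beta)$. By Lemma 3(i) and Theorem 2, $f\in MS(\hat f^\Theta,\psi(\beta),p)$. $\square$

### 3.7 Proof of Proposition 2

The first two inclusions are immediate. The third holds because $|H^Tk|\le1$ implies $|k|\le1/v(H)$.

Let $f$ lie in the anisotropic space with exponents $\beta_i$. The anisotropic Jackson theorem (Nikol'skii (1975), Chapter 5) gives $E_{\operatorname{diag}(h_i)}(f)\le C\sum_ih_i^{\beta_i}$. Taking $h_i=\delta^{\beta/\beta_i}$ shows that $f\in\mathcal A^\beta(\mathcal H_{\rm diag})$.

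Let $(\mathbf e_i)_i$ be the canonical basis of $\mathbb R^d$. Choose nondecreasing sequences of nonnegative integers $m_1(l),\dots,m_d(l)$ such that

$$\sum_im_i(l)=l,\qquad\limsup_l\,m_i(l)/l=1\quad\text{for each }i.$$

To obtain them, increase one coordinate at a time, cycling through the coordinates on blocks of rapidly growing length. Set

$$f(t)=\sum_{l\ge1}2^{-l\beta/d}\sum_{i=1}^d\cos(2\pi2^{m_i(l)}t_i).$$

For $H=\operatorname{diag}(2^{-m_i(l)})$, we have $v(H)=2^{-l}$ and $E_H(f)\le C2^{-l\beta/d}$. So $f\in\mathcal A^\beta(\mathcal H_{\rm diag})$.

Suppose that $f$ has regularity $r$ in the direction $u$. The step $u/(2|k\cdot u|)$ gives $|c_k(f)|\le C|k\cdot u|^{-r}$ for large $|k\cdot u|$. Choose $i$ with $u_i\ne0$ and take $k=2^{m_i(l)}\mathbf e_i$. Since $c_k(f)\ge2^{-l\beta/d}/2$, we obtain $r\le\beta/d$. In particular, the first inclusion is strict.

For the other two inclusions, let $g(x)=\sum_{l\ge1}2^{-l\beta/d}\cos(2\pi2^lx)$, and put

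$$f_1(t)=g(t_1+t_2),\qquad f_2(t)=g(t_1)+g(t_2).$$

Clearly $f_2\in\mathcal B^{\beta/d}_{\infty,\infty}$. Consider the symmetric matrices with eigenvalue $2^{-l}/\sqrt2$ along $\mathbf e_1+\mathbf e_2$ and eigenvalue $1$ on the orthogonal complement. They show that $f_1\in\mathcal A^\beta(\mathbb H)$.

For any function $f$, we have $E_H(f)\ge|c_k(f)|$ when $|H^Tk|>1$. So if $H$ is diagonal and $E_H(f_1)<2^{-l\beta/d}/2$, its first two diagonal entries are at most $2^{-l}$, and $v(H)\le4^{-l}$. Similarly, if $H\in\mathbb H$ and $E_H(f_2)<2^{-l\beta/d}/2$, Hadamard's inequality gives $v(H)\le\prod_i|H^T\mathbf e_i|\le4^{-l}$.

In both cases, the infimum in Definition 4 is at least $c\delta^{\beta/2}$. Hence $f_1\notin\mathcal A^\beta(\mathcal H_{\rm diag})$ and $f_2\notin\mathcal A^\beta(\mathbb H)$. $\square$

### 3.8 Proof of Theorem 5

An aggregate has the form $J*Y$ with $J=\sum_iw_i(K_i)_{h_i}$.

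*Step 1: flatness at every scale.* We claim that there is $a\in(0,1/2]$ such that every such $J$ is $(a,\eta_0)$-flat at $(|\omega|^{-1}I,\omega)$ for every $\omega\in\mathbb Z^d\setminus\{0\}$. By linearity, it suffices to prove this for $J=K_h$, with $\eta=\eta_0/M_2$ in place of $\eta_0$.

Let $a_1$ be given by Lemma 2(i) for this $\eta$. Choose $t$ with $\|K-K*V_t\|_1\le\eta/2$ on $\mathcal K$, and put $a=\min(1/2,a_1t/4)$.

If $h|\omega|\le4/t$, then $|k-\omega|\le a|\omega|$ implies $h|k-\omega|\le a_1$, and Lemma 2(i) applies. If $h|\omega|>4/t$, then $th|k|>2$ throughout this band. On the band, $K$ can therefore be replaced by $K-K*V_t$, whose $\mathbb L_1$ norm is at most $\eta/2$. The claim follows.

*Step 2: high frequencies are attenuated.* Let $f\in MS(\tilde f,\psi(\beta),p)$, let $n$ be large, and put $\ell=\|J*Y-f\|_\infty$. Consider two events. The first is $\{\ell\le C_2\psi_n(\beta)\}$. The second is the intersection of the events of Proposition 1 for $j\ge\max(j_0,3)$. For a suitable $C_2$, each has probability at least $3/4$. We claim that, for a large constant $R$, on their intersection

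$$|\mathcal FJ(k)|\le2/3\qquad\text{for all }k\in\mathbb Z^d\text{ with }|k|\ge R/h_n.\tag{14}$$

Suppose not. Since $\mathcal FJ$ vanishes at infinity, there is a lattice point $k_1$ of maximal norm with $|\mathcal FJ(k_1)|>2/3$, and $|k_1|\ge R/h_n$. Choose $\omega\in\mathbb Z^d$ with $|\omega-k_1|=1$ and $|\omega|>|k_1|$. For large $n$ we have $a|\omega|\ge1$, so Step 1 and (2) give $1/2\le|\mathcal FJ(\omega)|\le2/3$.

The matrix $|\omega|^{-1}I$ lies in some $\mathbb H_j$ with $j$ large, and $|\omega|\le|\omega|^d<2^{j+1}\le4^j$. Proposition 1 and (13) now give $\ell\ge cR^{d/2}\psi_n(\beta)$, with $c$ independent of $R$. This is a contradiction if $R$ is large enough.

*Step 3: one dyadic block of $f$.* Let $h\in[h_n/(2R),h_n/R]$. By Lemma 1 applied to $V$, the event

$$\varepsilon\|Z_{V,h/8}\|_\infty\le C\psi_n(\beta)$$

has probability at least $3/4$. Fix an outcome that belongs to this event and to the two events of Step 2.

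The Fourier transform of $V_{1/4}-V_{1/2}$ is supported in the annulus $2\le|x|\le8$. By a smooth partition of unity, $V_{1/4}-V_{1/2}$ is a finite sum of Schwartz functions $\varphi$, each with Fourier transform supported in a subset of this annulus of diameter at most $a$.

For such a $\varphi$, let $T=\varphi_h*Y$. If $T\ne0$, pick $\omega$ in its spectrum. Then $|\omega|\ge2/h$, and the spectrum of $T$ lies in $|k-\omega|\le a|\omega|$. By Step 1 and (14),

$$\tfrac16\|T\|_\infty\le\|J*T-T\|_\infty\le\|\varphi\|_1\ell+\varepsilon\|\varphi_h*\dot W\|_\infty.$$

Since $\varphi_h*\dot W=\varphi_h*Z_{V,h/8}$, both terms on the right are at most $C\psi_n(\beta)$. So $\varphi_h*f=T-\varepsilon\varphi_h*\dot W$ has sup-norm at most $C\psi_n(\beta)$. Summing over the finitely many $\varphi$, we obtain the deterministic inequality

$$\|V_{h/4}*f-V_{h/2}*f\|_\infty\le Ch^\beta.$$

The intervals $[h_n/(2R),h_n/R]$ cover all small $h>0$, and $V_h*f\to f$ in $\mathbb L_2$ as $h\to0$. Telescoping gives $E_{h/2}(f)\le\|f-V_h*f\|_\infty\le Ch^\beta$ for small $h$. Hence $f\in\mathcal B^\beta_{\infty,\infty}$. $\square$

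### 3.9 Proof of Corollary 1

The Lepski procedure is an aggregate with one term, so Theorem 5 gives one inclusion.

For the other, let $f\in\mathcal B^\beta_{\infty,\infty}$, and apply Lemma 1 with $q=\max\{p,\ 2p\max\mathcal R/d\}$. By fact (a) of Subsection 3.5,

$$\|\hat f_{n,\beta}-f\|_\infty\le C\psi_n(\beta)+\varepsilon\zeta.$$

On $\{\hat\beta\ge\beta\}$, the loss of $\hat f_{n,\hat\beta}$ exceeds this bound by at most $C_L\psi_n(\beta)$.

For $\beta'<\beta$ in $\mathcal R$, apply (a) with an exponent slightly larger than $\beta'$. This shows that the bias of $\hat f_{n,\beta'}$ is $o(\psi_n(\beta'))$. So for large $n$,

$$\|\hat f_{n,\beta}-\hat f_{n,\beta'}\|_\infty\le C_3\psi_n(\beta')+2\varepsilon\zeta,$$

where $C_3$ does not depend on $f$. If $C_L\ge C_3+2$, the event $\{\hat\beta<\beta\}$ therefore implies $\varepsilon\zeta>\psi_n(\beta)$. By Markov's inequality and the choice of $q$, its probability is at most $C(\varepsilon/\psi_n(\beta))^q\le C\psi_n(\beta)^p$. On this event, the loss is at most $1+\varepsilon\zeta$ for large $n$.

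Both events thus contribute $O(\psi_n(\beta)^p)$ to the risk. $\square$
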